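\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\tO}{\tilde O}
\newcommand{\VV}{\mathcal V}

\title{Fully Dynamic $k$-Clustering under Every Symmetric Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimum-norm $k$-clustering, we choose $k$ centers in a metric space so as to minimize a given symmetric norm of the vector of distances from the points to their nearest centers. Special cases include $k$-median, $k$-means, $k$-center, top-$\ell$ clustering and ordered $k$-median. Bhattacharya, Costa, Garg, Lattanzi and Parotsidis [FOCS'24] asked for dynamic $k$-clustering with $O(1)$ approximation ratio, $\tO(1)$ recourse and $\tO(k)$ update time. This has since been achieved for $k$-median, $k$-means and $k$-center, by arguments specific to those objectives. For a general symmetric norm, to our knowledge, no constant approximation in $\tO(nk)$ time was known even for a static input. We prove the following.

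\medskip\noindent
(I) For \emph{every} symmetric norm and every constant $\epsilon>0$, there is a fully dynamic algorithm with constant approximation ratio, $\tO(1)$ recourse and $\tO(k+n^\epsilon)$ update time. For every Orlicz norm, including all $\ell^p$ norms, and for all top-$\ell$ norms, the update time is $\tO(k)$ and the ratio is an absolute constant.

\medskip\noindent
(II) Static minimum-norm $k$-clustering has an $O(1)$ approximation in $\tO(nk)$ time, which is optimal up to logarithmic factors. The algorithm is greedy, whereas the constant approximation of Chakrabarty and Swamy [STOC'19] solves and iteratively rounds linear programs.
\end{abstract}

\section{Introduction}

Let $V$ be a set of at most $n$ points in a metric space, whose distances $d(x,y)$ can be queried in constant time. A set $S\subseteq V$ of centers defines a cost vector $(d(x,S))_{x\in V}$. Fix a norm $N$ that is \emph{symmetric}, that is, invariant under permuting the coordinates and changing their signs. The \emph{minimum-norm $k$-clustering} problem asks for at most $k$ centers that minimize
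\[
\cl(S,V):=N\big((d(x,S))_{x\in V}\big).
\]
The norms $\ell^1$, $\ell^2$ and $\ell^\infty$ give $k$-median, (the square root of) $k$-means, and $k$-center. The top-$\ell$ norm adds up the $\ell$ largest distances. Non-negative combinations of top-$\ell$ norms give ordered $k$-median. Another broad class consists of the \emph{Orlicz norms}
\[
N_g(v):=\inf\Big\{B>0:\ \sum\nolimits_i g(|v_i|/B)\le 1\Big\},
\]
where $g:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is convex, is not identically zero, and has $g(0)=0$.

Constant approximations for these objectives came much later than for $k$-median. They were found for ordered $k$-median in~\cite{BSS18,CS18}, and for all symmetric norms by Chakrabarty and Swamy~\cite{CS19}. The latter algorithm enumerates polynomially many guesses, solves a linear program for each, and applies iterative rounding. For $k$-median, by comparison, a constant approximation takes $\tO(nk)$ time~\cite{MP04}, and $\Omega(nk)$ time is necessary~\cite{MP04,BCIS05}.\footnote{$\tO(\cdot)$ hides factors polylogarithmic in $n$ and in the aspect ratio $\Delta$.}

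\medskip\noindent\textbf{The Dynamic Setting.}
Now let $V$ start empty and change by point insertions and deletions. We must keep an explicit solution after each update. The \emph{recourse} is the number of centers that enter or leave it per update, and the \emph{update time} is the time spent per update. Both are amortized in this paper. The static lower bound rules out update time $o(k)$ in general. Bhattacharya, Costa, Garg, Lattanzi and Parotsidis~\cite{BCGLP24} therefore set the goal of $O(1)$ approximation, $\tO(1)$ recourse and $\tO(k)$ update time, and approached it with one algorithm for all $\ell^p$ norms. The goal was later reached for $k$-median and $k$-means~\cite{BCF25}, and by a different method for $k$-center~\cite{BCFLP25}. We ask whether it depends on the objective at all.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\textbf{Question.} Does $k$-clustering under \emph{every} symmetric norm admit a dynamic algorithm with $O(1)$ approximation ratio, $\tO(1)$ recourse and $\tO(k)$ update time?}}
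\end{center}

\subsection{Our Contributions}

We show that the answer is yes for all Orlicz norms, and for all symmetric norms when $k\ge n^{\Omega(1)}$. For smaller $k$ and a general norm, we pay an additive $n^\epsilon$ in the update time and nothing in the recourse.

\begin{theorem}\label{thm:main}
For every symmetric norm and every constant $\epsilon\in(0,1]$, there is a fully dynamic algorithm for minimum-norm $k$-clustering with $2^{O(1/\epsilon)}$ approximation ratio, $\tO(1)$ recourse and $\tO(k+n^\epsilon)$ update time. For every Orlicz norm, there is one with $O(1)$ approximation ratio, $\tO(1)$ recourse and $\tO(k)$ update time. None of the hidden factors depends on the norm.
\end{theorem}

The approximation guarantee holds with high probability over any polynomially long update sequence, even against an adaptive adversary. The time and recourse bounds always hold. The top-$\ell$ norm lies between $N_g$ and $2N_g$ for $g(x)=\max(0,x-1/\ell)$, so the second statement covers it too. Table~\ref{tab:results} compares Theorem~\ref{thm:main} with earlier work. Our second result concerns the static problem.

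\begin{theorem}\label{thm:static}
For every symmetric norm, an $O(1)$-approximate minimum-norm $k$-clustering can be computed with high probability in $\tO(nk)$ time.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Objective & Ratio & Update Time & Recourse & Paper\\
\midrule
$\ell^p$ norm & $O(p/\epsilon)$ & $\tO(pk^{1+\epsilon})$ & $\tO(k^\epsilon)$ & \cite{BCGLP24}\\
$k$-median, $k$-means & $O(1)$ & $\tO(k)$ & $\tO(1)$ & \cite{BCF25}\\
$k$-center & $O(1)$ & $\tO(k)$ & $\tO(1)$ & \cite{BCFLP25}\\
any Orlicz or top-$\ell$ norm & $O(1)$ & $\tO(k)$ & $\tO(1)$ & \textbf{Our Result}\\
any symmetric norm & $2^{O(1/\epsilon)}$ & $\tO(k+n^\epsilon)$ & $\tO(1)$ & \textbf{Our Result}\\
\bottomrule
\end{tabular}
\caption{Fully dynamic $k$-clustering in general metric spaces, for constant $\epsilon$.}
\label{tab:results}
\end{table}

Our constants are large, and we have not tried to optimize them. We do not know whether the term $n^\epsilon$ can be removed for general norms.

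\medskip\noindent\textbf{Related Work.}
Recourse in clustering was first studied for insertions only~\cite{LV17,FLNS21}. Worst-case versions of the fully dynamic bounds are now known for $k$-median~\cite{Fan26} and $k$-center~\cite{GS26}. In Euclidean space, update time $\tO(k^\epsilon)$ is possible for $k$-median and $k$-means~\cite{BCFJJL25}. We are not aware of an earlier dynamic constant approximation with $o(k)$ recourse for ordered $k$-median or for general symmetric norms.

\subsection{Our Techniques}

A symmetric norm is controlled by the \emph{tails} of the cost vector, that is, by the number of points beyond each distance. We must control all tails at once while opening no more than $k$ centers. There are three steps.

\emph{A greedy algorithm for all tails.} At each distance scale we choose separated balls greedily by weight. We link each ball to the heaviest nearby ball at the next finer scale. This divides the balls into paths, one ending at each point, without reference to $k$ or $N$. Given a bound for each tail, we visit the scales from coarse to fine. At each scale we open the endpoints of the heaviest balls until the bound is met up to a constant factor. We prove that this never opens more centers than a solution that meets the bounds (Lemma~\ref{lem:profile}). Descending through heavy balls comes from the online median algorithm of Mettu and Plaxton~\cite{MP03}. Greedy choice at one scale goes back to~\cite{CKMN01}, and guessing the shape of the optimal cost vector to~\cite{AS19,BSS18,CS18,CS19}. The new part is the exchange argument that treats all scales together. Each guess costs only near-linear time, and this is why $n^\epsilon$ is an additive term.

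\emph{Fixing the cost instead of $k$.} The $k$-median algorithm of~\cite{BCF25} relies on a stability property: if many centers can be removed cheaply, then a few extra centers cannot help much. This already fails for $k$-center. We instead fix a budget $B$. We maintain a solution of cost $O(B)$ that is no larger than the smallest solution of cost $B$. For any norm, that smallest size changes by at most one per update. Here we adapt the robust centers and well-separated pairs of~\cite{FLNS21}, the epochs of~\cite{BCF25}, and the idea from~\cite{BCFJJL25} of removing centers by solving a small instance. Their arguments concern sums of distances or squared distances, so we develop versions for tails.

\emph{Combining the budgets.} We run one copy for each budget $2^j$ and feed the results to a hierarchy of nested solutions like that of~\cite{BCGLP24}. There, each layer adds $O(\Opt)$ to the cost. Here, consecutive layers that use the same budget add to the cost only once, and different budgets form a geometric series, as in the static nesting method of~\cite{LNRW10}. So we can afford logarithmically many layers.

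\section{Preliminaries}

All points come from a finite metric space $(\VV,d)$ whose non-zero distances lie in $[1,\Delta]$. We know $\Delta$ and $n\ge2$, but need not know $\VV$. As in~\cite{BCGLP24}, we may query distances to deleted points. We write $\Opt_k(V)$ for the least cost of a set of at most $k$ centers in $\VV$. Our final output is always a subset of $V$. Let $\Lambda:=\lceil\log_2(n\Delta)\rceil+2$, and let $r_i:=100^i$ for every integer $i$.

We regard $N$ as a norm on all finite sequences, scaled so that $N(1,0,0,\dots)=1$. A symmetric norm on $\mathbb R^n$ extends in this way by applying it to the $n$ largest absolute values. Symmetric norms are monotone on non-negative vectors. We assume that we can test whether $N(v)\le B$, where $v$ is a list of (value, multiplicity) pairs, in time near-linear in the length of the list. For an Orlicz norm, we assume that $g$ can be evaluated in constant time.

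Internally, each point has a positive integer weight $w(x)$, which acts as a multiplicity. For $f:V\to\mathbb R_{\ge0}$, let $N(f)$ be the norm of the vector that repeats each $f(x)$ exactly $w(x)$ times. The \emph{tail} of $f$ is $T_f(r):=w(\{x:f(x)>r\})$. For a set $S$ of centers, $T_S$ is the tail of $d(\cdot,S)$. We write $\cl(S)$ when $V$ is clear, and $\Ball(x,r):=\{y\in V:d(x,y)\le r\}$.

\begin{lemma}[Tail Lemma]\label{lem:tail}
Let $a>0$ and let $b\ge1$ be an integer. If $T_f(ar)\le b\,T_h(r)$ for all $r>0$, then $N(f)\le ab\,N(h)$.
\end{lemma}
\begin{proof}
Sort both vectors in non-increasing order. By the hypothesis, entry $b(j-1)+1$ of $f$ is at most $a$ times entry $j$ of $h$. Splitting the positions by their residue modulo $b$ thus splits $f$ into $b$ vectors, each dominated by $ah$.
\end{proof}

Let $\Proj(S,X)$ contain, for each $y\in S$, one point of $X$ nearest to $y$. We use the standard projection inequality~\cite{CKY06}: if $F$ is any set with $d(y,F)\le d(y,X)$ for all $y\in S$, then
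\begin{equation}\label{eq:proj}
d(x,F)\le d(x,X)+2d(x,S)\qquad\text{for all }x.
\end{equation}
Indeed, for the point $y\in S$ nearest to $x$, we have $d(x,F)\le d(x,y)+d(y,X)\le 2d(x,y)+d(x,X)$.

\subsection{Organization}
Section~\ref{sec:static} gives the greedy algorithm. Section~\ref{sec:budget} gives the dynamic algorithm for one budget, and Section~\ref{sec:hier} combines the budgets. These algorithms are deterministic, and their running times depend on a bound $m$ on the number of weighted points. Section~\ref{sec:sparse} reduces to $m=\tO(k)$ and proves Theorems~\ref{thm:main} and~\ref{thm:static}. To treat both kinds of norms together, we use two parameters $\alpha\ge1$ and $\Pi$:
\[
(\alpha,\Pi)=(O(1),\,1)\ \text{ for Orlicz norms},\qquad(\alpha,\Pi)=(2^{O(1/\epsilon)},\,n^\epsilon)\ \text{ in general}.
\]

\section{Our Static Algorithm}\label{sec:static}

\begin{theorem}\label{thm:solve}
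Let $V\ne\emptyset$ have at most $m$ points and total weight at most $2n$, and let $1\le B\le O(n\Delta)$. In $\tO(m^2+m\Pi)$ time, we can compute $S\subseteq V$ such that $\cl(S)\le\alpha B$, and $|S|\le|O|$ for every $O\subseteq V$ with $\cl(O)\le B$.
\end{theorem}

\noindent\textbf{Roadmap.} We first build the paths and compare them with an arbitrary solution. We then prove the theorem for Orlicz norms in Section~\ref{sec:orlicz}, and for general norms in Sections~\ref{sec:greedy} and~\ref{sec:guess}.

\subsection{Basic Building Blocks}

We use the scales $i\le I$, where $r_I\ge\Delta$ and $I=O(\Lambda)$ is large enough to include the scales of Section~\ref{sec:guess}. Let $b_i(x):=w(\Ball(x,r_i))$. At scale $i$, scan $V$ in non-increasing order of $b_i$. Keep a point if it is farther than $10r_i$ from all points kept so far. The kept points are the \emph{nodes} of scale $i$, and nodes of different scales are distinct objects. Such a node $y$ has \emph{core} $\Ball(y,r_i)$ and \emph{weight} $b_i(y)$. The cores at one scale are disjoint.

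Each $x\in V$ has a node $\dom_i(x)$ of scale $i$ within distance $10r_i$ whose weight is at least $b_i(x)$. At most one node of scale $i$ lies within $5r_i$ of $x$. We call it $\near_i(x)$, if it exists.

Link each node $y$ of scale $i$ to a heaviest node of scale $i-1$ within distance $3r_i$ of $y$. There is a candidate, namely $\dom_{i-1}(y)$. Different nodes get different targets, since they are more than $10r_i$ apart. The links therefore divide the nodes into disjoint \emph{paths}. When $r_i<1/10$, every point is a node and is linked to itself, and we need not store these scales. Thus every path settles at a point, its \emph{endpoint}, and every point is the endpoint of exactly one path. Summing a geometric series,
\begin{equation}\label{eq:drift}
\text{a node of scale $i$ is within $3.1r_i$ of all lower nodes on its path.}
\end{equation}
The construction takes $\tO(m^2)$ time.

Given $S\subseteq V$, call a path \emph{selected} if its endpoint is in $S$. A point $x$ is \emph{exposed} at scale $i$ if neither $\dom_i(x)$ nor $\near_i(x)$ lies on a selected path. By~\eqref{eq:drift}, a point that is not exposed at scale $i$ has $d(x,S)\le14r_i$.

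\subsection{An Exchange Lemma}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $\emptyset\ne O\subseteq V$, and let $u_i:=T_O(r_i/2)$. We can declare each node either \emph{free} or \emph{matched} to one center of $O$, so that the following hold.
\begin{enumerate}
\item[(a)] All nodes matched to $o$ lie on one path $P(o)$. Such a node of scale $i$ is within $4r_i$ of $o$.
\item[(b)] The free nodes of scale $i$ have total weight at most $3u_i$.
\item[(c)] Fix $S$ and $i$. Let $O'$ be a set of centers $o$ such that $P(o)$ is selected and $o$ has a matched node of scale at least $i$. The points that are exposed at scale $i$ and lie within $r_i/2$ of $O'$ have total weight at most $2u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a node $y$ of scale $i$ is \emph{hit} if $d(y,O)\le2r_i$. Each path with a hit node gets an \emph{owner} and a \emph{range} of scales. If its endpoint is in $O$, the endpoint is the owner and the range consists of all scales of the path. Otherwise the path has a lowest hit node. The owner is then a center nearest to that node, and the range runs from its scale to the top of the path.

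By~\eqref{eq:drift}, at each scale $i$ in its range, a path has its node within $4r_i$ of its owner. Nodes of one scale are more than $10r_i$ apart, so paths with the same owner have disjoint ranges. Each $o\in O$ owns at least one path. Let $P(o)$ be the one with the highest range, and match to $o$ the nodes of $P(o)$ in this range. All other nodes are free. This gives (a).

Let $a(o)$ be the scale just below the range of $P(o)$, or $-\infty$ if there is none. Suppose that $a=a(o)$ is finite. Let $y(o)$ be the node of $P(o)$ at scale $a$, and let $p(o)$ be its weight. The node above $y(o)$ is within $2r_{a+1}$ of $o$. So every node of scale $a$ within $10r_a$ of $o$ was a candidate for its link, and has weight at most $p(o)$. Applying this to $\dom_a(o)$ gives
\begin{equation}\label{eq:pay1}
b_{a(o)}(o)\le p(o).
\end{equation}
The node $y(o)$ is not hit. Hence every point $x$ in its core has $r_a<d(x,O)\le 6r_{a+1}$. For a given $x$, at most two values of $a$ satisfy this. The nodes $y(o)$ are distinct, and the cores at one scale are disjoint. So each point lies in at most two of their cores, and
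\begin{equation}\label{eq:pay2}
\sum_{o:\ a(o)\ge i}p(o)\le2u_i .
\end{equation}

For (b), the nodes of scale $i$ that are not hit have total weight at most $u_i$. A free node of scale $i$ that is hit lies on a path $P\ne P(o)$ with some owner $o$. Then $i\le a(o)$ and the node is within $4r_i$ of $o$, so there is at most one such node for each $o$. If $i=a(o)$, we saw that its weight is at most $p(o)$. If $i<a(o)$, its core lies in $\Ball(o,r_{a(o)})$, and~\eqref{eq:pay1} gives the same bound. Now apply~\eqref{eq:pay2}.

For (c), let $o\in O'$. If $o$ has a matched node of scale $i$, then this node is $\near_i(x)$ for every $x\in\Ball(o,r_i/2)$, so none of these points is exposed. Otherwise $i\le a(o)$, and the ball has weight at most $p(o)$ by~\eqref{eq:pay1}. Again apply~\eqref{eq:pay2}.
\end{proof}

In both algorithms below, each selected path has one distinguished node, its \emph{witness}. A center of $O$ is \emph{used} if some witness is matched to it. By (a), at most one witness is matched to each center. Hence
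\begin{equation}\label{eq:count}
|S|-|O|=\#\{\text{free witnesses}\}-\#\{\text{unused centers}\}.
\end{equation}

\subsection{Orlicz Norms}\label{sec:orlicz}

Let $g_i:=g(r_i/(2B))$. The \emph{value} of a node $y$ of scale $i$ is $b_i(y)g_i$. The value of a path is the largest value of its nodes, and its witness is a node that attains it. We select paths in non-increasing order of value, and stop as soon as $\cl(S)\le\alpha B$, where $\alpha:=18\cdot2800$. This takes $\tO(m^2)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:solve} for Orlicz norms]
Let $\cl(O)\le B$, and let $S$ be given by the first $|O|$ paths. It suffices to show that $\cl(S)\le\alpha B$. Convexity gives $g_{i-1}\le g_i/100$, so
\[
\sum_iu_ig_i=\sum_xw(x)\sum_{i:\ r_i<2d(x,O)}g_i\le2\sum_xw(x)\,g\big(d(x,O)/B\big)\le2 .
\]
Let $\tau$ be the largest value of an unselected path, or $0$ if there is none. Let $F$ be the number of free witnesses. Each has value at least $\tau$, so $F\tau\le6$ by Lemma~\ref{lem:exchange}(b). By~\eqref{eq:count}, there are $F$ unused centers.

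Let $V_i:=\{x:14r_i<d(x,S)\le14r_{i+1}\}$. Its points are exposed at scale $i$. None of them is within $r_i/2$ of a center used by a witness of scale below $i$, because such a center is within $8r_{i-1}$ of $S$. By Lemma~\ref{lem:exchange}(c) and the definition of $u_i$,
\[
w(V_i)\le3u_i+\sum_{o\text{ unused}}w\big(V_i\cap\Ball(o,r_i/2)\big).
\]
Suppose that $V_i\cap\Ball(o,r_i/2)$ contains a point $x$. Then the weight of this set is at most $b_i(x)\le b_i(\dom_i(x))$. As $\dom_i(x)$ is on an unselected path, that weight times $g_i$ is at most $\tau$. Moreover $13r_i<d(o,S)\le15r_{i+1}$, which for a given $o$ holds for at most two scales. Therefore $\sum_iw(V_i)g_i\le6+2F\tau\le18$. This gives $\sum_xw(x)\,g(d(x,S)/(2800B))\le18$, and convexity yields $\cl(S)\le18\cdot2800B$.
\end{proof}

\subsection{Meeting Many Tail Bounds at Once}\label{sec:greedy}

We are given scales $i_1>i_2>\cdots>i_t$ and bounds $U_1,\dots,U_t\ge0$ with $U_{a+1}\ge4U_a$.

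\begin{center}
\fbox{\parbox{0.92\linewidth}{\textsc{Greedy}. Start with $S=\emptyset$, and run phases $a=1,\dots,t$. In phase $a$, while the points exposed at scale $i_a$ weigh more than $18U_a$, take a heaviest node of scale $i_a$ on an unselected path. Select that path, with this node as its witness.}}
\end{center}

Each phase ends, since no point is exposed once all nodes of its scale are on selected paths. At the end, $T_S(14r_{i_a})\le18U_a$ for all $a$. For each node $y$ of scale $i$, we precompute the list of points $x$ with $y\in\{\dom_i(x),\near_i(x)\}$. These lists have total length at most $2m$ per scale, so a run of \textsc{Greedy} takes $\tO(m)$ time.

\begin{lemma}\label{lem:profile}
If $\emptyset\ne O\subseteq V$ has $T_O(r_{i_a}/2)\le U_a$ for all $a$, then \textsc{Greedy} opens at most $|O|$ centers.
\end{lemma}

\begin{proof}
Consider only the phases that select a path. Let $\tau_a>0$ be the weight of the last witness of phase $a$, which is also the lightest. Let $z_a:=U_a/\tau_a$. Call phase $a$ \emph{critical} if $\tau_b>2\tau_a$ for all later phases $b$. Let $\mathcal C$ be the set of critical phases $c$ with $z_c\ge1/3$, and let $Z:=\sum_{c\in\mathcal C}z_c$. We show that there are at most $6Z$ free witnesses and at least $6Z$ unused centers. The lemma then follows from~\eqref{eq:count}.

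\emph{Free witnesses.} By Lemma~\ref{lem:exchange}(b), phase $a$ has at most $3z_a$ free witnesses. In particular, it has none if $z_a<1/3$. If $a$ is not critical, some phase $b>a$ has $\tau_b\le2\tau_a$, and then
\[
z_b\ge4^{b-a}z_a/2\ge2^{b-a}z_a .
\]
Iterating, we can assign each phase $a$ to a critical phase $c\ge a$ with $z_a\le2^{a-c}z_c$. If $z_a\ge1/3$, then $c\in\mathcal C$. The phases assigned to $c$ have at most $3z_c\sum_{a\le c}2^{a-c}\le6z_c$ free witnesses in total.

\emph{Unused centers.} Fix $c\in\mathcal C$, and write $i=i_c$ and $\mu_c(o):=w(\Ball(o,r_i/2))$. Consider the moment just before the last selection of phase $c$. The exposed weight exceeds $18U_c$. At most $U_c$ of it is farther than $r_i/2$ from $O$. All witnesses so far have scale at least $i$, so by Lemma~\ref{lem:exchange}(c), at most $2U_c$ of it is within $r_i/2$ of a center used so far.

Let $X_c$ be the set of centers that are not yet used and have an exposed point within $r_i/2$. Then $\sum_{o\in X_c}\mu_c(o)\ge15U_c$. If $x$ is such an exposed point for $o$, then $\dom_i(x)$ is on an unselected path, so
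\begin{equation}\label{eq:light}
\mu_c(o)\le b_i(x)\le b_i(\dom_i(x))\le\tau_c .
\end{equation}
The last selection of the phase uses at most one center. Remove it from $X_c$. Since $\tau_c\le3U_c$, we still have
\begin{equation}\label{eq:spare}
\sum_{o\in X_c}\mu_c(o)/\tau_c\ge12z_c .
\end{equation}
No center $o\in X_c$ is used in a later phase $b$. Otherwise the core of its witness would lie in $\Ball(o,5r_{i_b})\subseteq\Ball(o,r_i/2)$. This would give $\tau_b\le\mu_c(o)\le\tau_c$, although $c$ is critical.

Finally, fix a center $o$, and let $c_0\in\mathcal C$ be the first phase with $o\in X_{c_0}$. For $c\ge c_0$, we have $\mu_c(o)\le\mu_{c_0}(o)\le\tau_{c_0}$ by~\eqref{eq:light}. The values $\tau_c$ at least double from one critical phase to the next. So $o$ contributes at most $2$ to the sum of~\eqref{eq:spare} over all $c\in\mathcal C$. That sum is at least $12Z$, and hence at least $6Z$ centers are never used.
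\end{proof}

\subsection{General Symmetric Norms}\label{sec:guess}

\begin{proof}[Proof of Theorem~\ref{thm:solve} for general norms]
Take an integer $q=\Theta(1/\epsilon)$, and let $Q:=4^q$. We use only scales divisible by $q$. They run from the largest such scale $i^-$ with $r_{i^-}\le B/n$ to the smallest such scale $i^+$ with $r_{i^+}\ge2B$. A \emph{profile} assigns to each of these scales a number $U_i\le2nQ$ from $\{0,1,Q,Q^2,\dots\}$. It must be non-increasing in $i$ and have $U_{i^+}=0$. There are $O(1+(\log n)/q)$ scales and as many possible values. So there are $2^{O(1+(\log n)/q)}=O(n^\epsilon)$ profiles, for a suitable $q$.

Let $v(U)$ be the vector with $U_i-U_{i+q}$ entries equal to $r_i$, for each of our scales $i<i^+$. Its tail at $r$ is $U_i$, where $i$ is the first of our scales with $r_i>r$, and is $0$ if there is no such scale. For every profile with $N(v(U))\le2QB$, we run \textsc{Greedy}. Among scales with equal $U_i$ we pass only the finest, so the bounds grow by a factor of at least $4$, as required. We return the smallest set found. The total time is $\tO(m^2+mn^\epsilon)$.

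\emph{Size.} Let $\cl(O)\le B$. Then $d(x,O)\le B$ for all $x$. Rounding each non-zero $T_O(r_i/2)$ up to a power of $Q$ thus gives a profile $U$. It satisfies $T_{v(U)}(2r)\le Q\,T_O(r)$ for all $r>0$. By Lemma~\ref{lem:tail} this profile is tried, and by Lemma~\ref{lem:profile} it yields at most $|O|$ centers.

\emph{Cost.} For each profile tried, the resulting set has $T_S(14r_i)\le18U_i$ at all of our scales. The distances up to $14r_{i^-}$ have norm at most $2n\cdot14B/n=28B$. Let $f$ be the vector of the other distances. Then $T_f(14\cdot100^q\,r)\le18\,T_{v(U)}(r)$ for all $r>0$. Lemma~\ref{lem:tail} gives $\cl(S)\le28B+252\cdot100^q\cdot2QB=2^{O(1/\epsilon)}B$.
\end{proof}

\section{Our Dynamic Algorithm for a Fixed Budget}\label{sec:budget}

In this section and the next, $V$ has at most $m$ points and total weight at most $n$. An update inserts or deletes one weighted point. Fix $B\in[1,2n\Delta]$, and define
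\[
K(V):=\min\{|O|:O\subseteq\VV,\ \cl(O,V)\le B\},\qquad K(\emptyset):=0 .
\]
An insertion cannot decrease $K$. It increases $K$ by at most one, because we can open the new point. So every update changes $K$ by at most one.

\begin{theorem}\label{thm:budget}
We can deterministically maintain $A\subseteq\VV$ with $|A|\le K(V)$ and $\cl(A,V)=O(\alpha B)$, with $\tO(1)$ recourse and $\tO(m+\Pi)$ update time.
\end{theorem}

For a set $M\subseteq V$ and $c\in M$, let $\sigma(c):=d(c,M\setminus\{c\})$, with $\sigma(c):=\Delta$ if $|M|=1$. Assign each point to a nearest center, and let $\omega(c)$ be the weight of the cluster of $c$. The \emph{class} of $c$ is $(\lfloor\log_2\omega(c)\rfloor,\lfloor\log_2\sigma(c)\rfloor)$. There are at most $\Lambda^2$ classes.

\medskip\noindent\textbf{Data Structures.}
Each $x\in V$ keeps two balanced search trees, ordered by distance from $x$. One holds $V$, with subtree weights. The other holds the set of centers we are working on. A change to either set costs $\tO(m)$ time. We can then find the weight of any ball around a point of $V$ in $\tO(1)$ time. We can find the cost vector and all values $\sigma(c)$ and $\omega(c)$ in $\tO(m)$ time.

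\subsection{Centers that are Robust for All Norms}

Let $o,c\in V$ and $\delta:=d(o,c)$. We say that $c$ \emph{stands in for} $o$ if $\delta=0$ or
\[
w\big(\Ball(o,\delta/10^5)\big)\le w\big(\Ball(o,1500\delta)\setminus\Ball(o,\delta/10^5)\big).
\]
A point $c\in V$ is \emph{$j$-robust} if it stands in for every $o\in\Ball(c,r_j)$. An update farther than $2000r_j$ from $c$ does not affect this property. Let $\beta:=2\cdot10^5+1$.

\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $O\subseteq V$. Replace any number of centers $o\in O$ by points $c(o)$, where $c(o)$ stands in for $o$ and $d(o,O\setminus\{o\})>3000\,d(o,c(o))$. The resulting set has cost at most $\beta\cdot\cl(O)$.
\end{lemma}
\begin{proof}
Let $\delta_o:=d(o,c(o))$. A point served by $o$ pays at most $\delta_o$ more after the replacement. For a point outside $\Ball(o,\delta_o/10^5)$, this is at most $10^5$ times its old distance. The units of weight inside this ball can be mapped injectively to units of weight in the annulus around it. Those are also served by $o$, at a distance above $\delta_o/10^5$. So each of the two kinds of increases has norm at most $10^5\,\cl(O)$.
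\end{proof}

\begin{lemma}\label{lem:robust}
Given $x\in V$ and $j=O(\Lambda)$, we can find in $\tO(m)$ time a $j$-robust point $c$ that stands in for $x$ and has $d(x,c)\le3.1r_j$.
\end{lemma}
\begin{proof}
Let $y_j:=x$. For $i=j,j-1,\dots$, let $W_i:=\Ball(y_i,10r_i)$. Call $z\in\Ball(y_i,3r_i)$ \emph{eligible} at step $i$ if $w(\Ball(z,r_{i-1}))>w(W_i)/2$. Let $y_{i-1}$ be an eligible point if there is one, and $y_i$ otherwise. The sequence is constant once $3r_i<1$. Let $c$ be its final point. We have $d(y_i,c)\le3.1r_i$ and $W_{i-1}\subseteq W_i$.

Take $o\in\Ball(c,r_j)\cup\{x\}$ with $\delta:=d(o,c)>0$. If $\delta\le r_j$, choose $i$ with $r_{i-1}<\delta\le r_i$. Otherwise $o=y_j$, and we choose $i=j$. In both cases, the set $Z:=\Ball(o,r_{i-2})$ satisfies
\[
\Ball(o,\delta/10^5)\subseteq Z\subseteq W_i\subseteq\Ball(o,1500\delta).
\]
It therefore suffices to show that $w(Z)\le w(W_i)/2$. Suppose otherwise.

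Some point is eligible at step $i$. If not, then $y_i=y_{i-1}$, which gives $d(o,y_i)\le3r_i$ and makes $o$ eligible. So $\Ball(y_{i-1},r_{i-1})$ and $Z$ are subsets of $W_i$ that each carry more than half of its weight. They intersect, and hence $d(o,y_{i-1})\le2r_{i-1}$. Thus $Z\subseteq W_{i-1}$, and $o$ is eligible at step $i-1$. The same argument now gives $d(o,y_{i-2})\le2r_{i-2}$. So $\delta\le5.1r_{i-2}<r_{i-1}$, a contradiction.
\end{proof}

\subsection{Adding and Removing Centers}

In the next two lemmas, the given set of centers is already stored in the search trees.

\begin{lemma}[Adding Centers]\label{lem:add}
Given $M\subseteq V$ and an integer $s\ge1$, we can find in $\tO(ms)$ time a set $X\subseteq V$ of size $O(s\Lambda)$ such that $\cl(M\cup X)\le24\,\cl(O)$ for every $O$ with $|O\setminus M|\le s$.
\end{lemma}
\begin{proof}
For each power of two $r\in[1/16,2\Delta]$ separately, make up to $2s$ picks. Call a point \emph{uncovered} if it is farther than $6r$ from $M$ and from the earlier picks for this $r$. Each pick is an uncovered point $x$ that maximizes $w(\Ball(x,2r))$. Let $X$ contain all picks.

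Fix $r$, and suppose that uncovered points remain after $2s$ picks. Let $\tau$ be the weight of the last ball picked. The picked balls are disjoint. Each center of $O\setminus M$ is within $3r$ of at most one pick, and no center of $M$ is within $3r$ of any. So at least $s$ picked balls are farther than $r$ from $O$, and $s\tau\le T_O(r)$. An uncovered point within $r$ of $O$ is within $r$ of a center $o\in O\setminus M$, and then $w(\Ball(o,r))\le\tau$. Hence $T_{M\cup X}(6r)\le T_O(r)+s\tau\le2T_O(r)$.

This bound also holds if no uncovered point remains. All non-zero distances lie in $[1,\Delta]$, so $T_{M\cup X}(12r)\le2T_O(r)$ for all real $r>0$. Apply Lemma~\ref{lem:tail}.
\end{proof}

Let $\alpha_0:=48\beta$.

\begin{lemma}[Removing Centers]\label{lem:remove}
Suppose we are given $\emptyset\ne M\subseteq V$ with $\cl(M)\le\alpha_0B$, and an integer $s\ge\max(1,|M|-K(V))$. In $\tO(s(m+\Pi))$ time we can find $S\subseteq M$ with $|S|\le K(V)$ and $\cl(S)=O(\alpha B)$.
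\end{lemma}
\begin{proof}
We work on the set $M$ with weights $\omega$. The cost of any solution on this instance differs from its cost on $V$ by at most $\cl(M)$. Let $D$ contain $3s+1$ centers of each class, or the whole class if it is smaller. We first show that it is enough to remove centers of $D$.

Project a solution of size $K(V)$ and cost at most $B$ onto $M$. By~\eqref{eq:proj}, the projection costs at most $B_1:=(2\alpha_0+2)B$ on $(M,\omega)$. So there is a set $Z\subseteq M$ of size $\max(0,|M|-K(V))\le s$, with a \emph{server} in $M\setminus Z$ for each $z\in Z$, such that the weighted distances to the servers have norm at most $B_1$. The server of $z$ is at distance at least $\sigma(z)$.

Suppose that some $z\in Z$ is not in $D$. Then $D$ has at least $s+1$ centers in the class of $z$ that are neither in $Z$ nor servers. If one of them, $z'$, has its nearest neighbor in $M$ outside $Z$, let that neighbor serve $z'$. Otherwise two of them have the same nearest neighbor. Call one of these $z'$ and let the other serve it. In both cases the server of $z'$ is outside $Z$ and within $4\sigma(z)$ of $z'$, and $\omega(z')\le2\omega(z)$. Replace $z$ by $z'$ in $Z$. All servers remain outside $Z$. Repeating this makes $Z\subseteq D$. Each original member is replaced at most once, so the norm is now at most $8B_1$ by Lemma~\ref{lem:tail}.

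If $M\setminus D$ is non-empty, contract it to one point $\rho$ of weight $n$. That is, for $x,y\in D$ set $d'(x,\rho):=d(x,M\setminus D)$ and $d'(x,y):=\min\{d(x,y),\,d'(x,\rho)+d'(y,\rho)\}$. This is a metric. Apply Theorem~\ref{thm:solve} to the resulting instance with budget $8B_1$. Omitting $Z$ is feasible, so the output $S'$ omits at least $|Z|$ points and costs at most $8\alpha B_1$.

If $\rho$ exists and is not in $S'$, swap it for its nearest center. Each distance grows by at most $d'(\rho,S')$. As $\rho$ weighs at least as much as all other points together, the cost at most doubles. Return $S:=(M\setminus D)\cup(S'\cap D)$. Its size is at most $|M|-|Z|\le K(V)$, and $\cl(S,V)\le\alpha_0B+16\alpha B_1$.

We obtain the distances to $\rho$ by temporarily deleting $D$ from the search trees. Since $|D|\le\min\{m,\tO(s)\}$, the time is $\tO(|D|m+|D|^2+|D|\Pi)=\tO(s(m+\Pi))$.
\end{proof}

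\subsection{Algorithm Description}

Let $\alpha_1B$ be $\beta$ times the cost bound of Lemma~\ref{lem:remove}. Let $\gamma:=10^{-5}$, $\gamma':=\gamma/200$ and $\alpha_2:=(\alpha_1+2)/\gamma'$. Both $\alpha_1$ and $\alpha_2$ are $O(\alpha)$.

The algorithm works in epochs. It keeps an internal solution $M$, and each $c\in M$ has a \emph{level} $\lev(c)\in\mathbb Z\cup\{-\infty\}$. At the start of an epoch, with input $V_0$, we have:
\begin{itemize}
\item[(P1)] $M\subseteq V_0$, $|M|\le K(V_0)$ and $\cl(M,V_0)\le\alpha_1B$.
\item[(P2)] Each $c\in M$ is $\lev(c)$-robust, and $r_{\lev(c)}\ge\gamma'\sigma(c)$.
\end{itemize}
Initially $V_0=M=\emptyset$. An epoch has five steps.

\medskip\noindent\textbf{Step I (Making room).}
For each class $(a,b)$, find the largest $\ell$, at most the size of the class, such that a vector with $\ell2^a$ entries equal to $2^b$ has norm at most $\alpha_2B$. Let $t$ be the largest of these numbers, and take $t$ centers from a class that attains it. If $|M|\le1$, set $t:=0$ instead. The graph that joins each center to one nearest neighbor in $M$ is $3$-colorable, since it has an orientation with out-degree one. So we can choose, among the $t$ centers, an independent set $Z$ with $|Z|\ge t/3$. Output $A:=M\setminus Z$. The epoch lasts for $\theta:=\lfloor|Z|/2\rfloor+1$ updates.

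\medskip\noindent\textbf{Step II (Lazy updates).}
During the first $\theta-1$ updates, add each inserted point to $A$ and ignore deletions. At each of the $\theta$ updates, \emph{reset} to $-\infty$ the level of every $c\in M$ that is within $2000r_{\lev(c)}$ of the updated point. Let $V_1$ be the input after the last update. Steps III to V, and Step I of the next epoch, run before we answer that update. If $V_1=\emptyset$, we set $M:=\emptyset$ and skip Steps III to V.

\medskip\noindent\textbf{Step III (Adding centers).}
Set $L:=|M|-\theta$ and $s:=32\Lambda^2\theta$. Apply Lemma~\ref{lem:add} to $M\cap V_1$ and $s$, and let $M^+:=(M\cap V_1)\cup X$. If $\cl(M^+,V_1)>\alpha_0B$, discard $M^+$, set $L:=|M|+s/4$, double $s$, and try again.

\medskip\noindent\textbf{Step IV (Removing centers).}
Apply Lemma~\ref{lem:remove} to $M^+$ with parameter $\max(1,|M^+|-L)$. If the result has fewer than $L$ centers, pad it to size $L$, first with points of $M^+$ and then with other points of $V_1$. Call this set $M'$. Centers of $M'\cap M$ keep their levels, and the others get level $-\infty$.

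\medskip\noindent\textbf{Step V (Restoring robustness).}
For $c\in M'$, let $j(c)$ be the largest $j$ with $r_j\le\gamma\sigma(c)$, where $\sigma$ refers to $M'$. Simultaneously replace every $c$ with $\lev(c)<j(c)$ by the point that Lemma~\ref{lem:robust} finds for $c$ and $j(c)$. Give that point level $j(c)$. The resulting set is the new $M$.

\subsection{Approximation Analysis}

We first check the output during an epoch. Every center of $Z$ has its nearest neighbor in $A$. So removing $Z$ adds at most $2^{b+1}$ to the distances of at most $t2^{a+1}$ units of weight, and $\cl(A,V_0)\le(\alpha_1+4\alpha_2)B$. Lazy updates do not raise the cost. During them,
\[
|A|\le K(V_0)-|Z|+(\theta-1)\le K(V_0)-(\theta-1)\le K(V).
\]
It remains to show that (P1) and (P2) are restored.

\begin{claim}\label{cl:levels}
Step V establishes (P2) and multiplies the cost by at most $\beta$. Levels take at most $\Lambda$ finite values, and each update resets at most $\Lambda$ finite levels.
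\end{claim}
\begin{proof}
A replaced center moves by at most $3.1\gamma\sigma(c)<\sigma(c)/3000$, so Lemma~\ref{lem:replace} bounds the cost. Each distance between centers changes by a factor in $[1-8\gamma,1+8\gamma]$. Since $r_{j(c)}>\gamma\sigma(c)/100$, this gives (P2). The number of values is at most $\Lambda$ because $1\le\sigma(c)\le\Delta$.

Consider two centers with the same finite level $j$, and the execution of Step V in which the later one received it. Both were present at the end of that step. So they are at distance at least $(1-8\gamma)r_j/\gamma>4000r_j$, and one update cannot reset both.
\end{proof}

\begin{lemma}\label{lem:close}
There is $O'\subseteq V_1$ with $\cl(O',V_1)\le2\beta B$ and $|O'\setminus M|\le2(K(V_1)-|M|)+16\Lambda^2\theta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:proj}, there is $O\subseteq V_1$ with $|O|\le K(V_1)$ and $\cl(O,V_1)\le2B$. In this proof, clusters and the values $\sigma,\omega$ refer to $M$ and $V_0$. Call $c\in M$ \emph{touched} if its level was reset or a point of its cluster was updated. At most $(\Lambda+1)\theta$ centers are touched. Call an untouched center \emph{far} if $d(c,O)>\gamma'\sigma(c)$.

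Every point $x$ in the cluster of a far center $c$ has the same weight in $V_0$ and $V_1$, and satisfies $\gamma'\sigma(c)\le d(x,M)+d(x,O)$. Consider the vector that has $\omega(c)$ entries equal to $\sigma(c)$ for each far $c$. Its norm is thus at most $(\alpha_1+2)B/\gamma'=\alpha_2B$. By the definition of $t$, there are at most $\Lambda^2t+1$ far centers. Since $t\le3|Z|\le6\theta$, the number $E$ of touched or far centers is at most $8\Lambda^2\theta$.

The balls of radius $\sigma(c)/3$ around the centers $c\in M$ are disjoint. Each of the other $|M|-E$ centers has a point of $O$ in its ball. Let $G$ consist of those among them that have exactly one. Then $|G|+2(|M|-E-|G|)\le|O|$, which rearranges to
\[
|O|-|G|\le2(|O|-|M|)+2E .
\]
For each $c\in G$, replace its point $o\in O$ by $c$, and call the result $O'$. The center $c$ is still $\lev(c)$-robust in $V_1$, and $d(c,o)\le\gamma'\sigma(c)\le r_{\lev(c)}$. So $c$ stands in for $o$. Also $d(o,O\setminus\{o\})>\sigma(c)/4>3000\,d(c,o)$. Lemma~\ref{lem:replace} gives the cost bound, and $|O'\setminus M|\le|O|-|G|$.
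\end{proof}

Suppose that an attempt in Step III fails for some $s$. By Lemmas~\ref{lem:add} and~\ref{lem:close},
\[
s<2(K(V_1)-|M|)+16\Lambda^2\theta\le2(K(V_1)-|M|)+s/2,
\]
so $|M|+s/4<K(V_1)$. Hence Step III terminates. Also $|M|-\theta\le K(V_0)-\theta\le K(V_1)$. So we always have $L\le K(V_1)$. The call in Step IV is therefore valid, and $|M'|\le K(V_1)$ even after padding. Claim~\ref{cl:levels} now gives (P1) and (P2).

\subsection{Recourse and Update Time}

Consider $T$ updates. For a completed epoch, let $s$ be its final value in Step III. We have $|M|-\theta\le L\le|M|+s$ and $|M'|\ge L$. Thus $|M^+|-L\le\tO(s)$, and the padding rule gives $|M\oplus M'|=\tO(s)$, where $\oplus$ is the symmetric difference. Steps III and IV take $\tO(s(m+\Pi))$ time.

Either $s=32\Lambda^2\theta$, or the attempt with $s/2$ failed and $|M'|\ge|M|+s/8$. The size of $M$ falls by at most $\theta$ in an epoch, and never exceeds $T$. So its increases sum to at most $2T$. It follows that the values $s$ sum to $\tO(T)$.

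Each replacement in Step V takes $\tO(m)$ time and strictly raises a level. So the number of replacements is at most $\Lambda$ times the number of resets and of centers introduced in Step IV. This is $\tO(T)$. Finally, Steps I and II cost $O(|Z|+\theta)$ recourse and $\tO(m\theta)$ time in a completed epoch, where $|Z|\le2\theta$. In the last, unfinished epoch, $|Z|\le|M|\le T$. This proves Theorem~\ref{thm:budget}.

\section{Combining the Budgets}\label{sec:hier}

\begin{theorem}\label{thm:core}
We can deterministically maintain $S\subseteq V$ with $|S|\le k$ and $\cl(S,V)=O(\alpha)\cdot\Opt_k(V)$, with $\tO(1)$ recourse and $\tO(m+\Pi)$ update time.
\end{theorem}

\subsection{The Hierarchy}

Let $J:=\lceil\log_2(n\Delta)\rceil$. For $0\le j\le J$, let $A_j$ be the set maintained by Theorem~\ref{thm:budget} for $B=2^j$. Let $A_{-1}:=V$. The first set $A_j$ of size at most $k$ is a good solution, but switching between these sets could change every center. The hierarchy avoids this.

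After each update, we process the changes to the sets $A_j$ one at a time, deletions first. We call each change a \emph{tick}. There are $\tO(1)$ ticks per update, amortized, and $|A_J|\le1$ at all times.

Let $H$ be the least integer with $2^H\ge(J+2)m$, and let $e_h:=2^{h+1}-2$. We keep nested \emph{layers} $F_0\subseteq F_1\subseteq\dots\subseteq F_H$. Each layer $h<H$ has an index $j(h)$. Initially all layers are empty and all indices are $-1$. If a tick inserts a point into some $A_j$, we add that point to every layer. Then, at tick number $c$, we rebuild every layer $h$ such that $2^h$ divides $c$, in decreasing order of $h$:
\begin{itemize}
\item If $h=H$, set $F_H:=\bigcup_jA_j$.
\item If $h<H$, let $j(h)$ be the least $j$ with $|A_j|\le k+e_h$. Set $F_h:=\Proj(A_{j(h)},F_{h+1})$, and pad it with points of $F_{h+1}$ to size $\min\{k+e_h,|F_{h+1}|\}$.
\end{itemize}
Layer $0$ is rebuilt at every tick, and $e_0=0$. So $|F_0|\le k$.

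\begin{lemma}\label{lem:hier}
After each tick, $F_H\supseteq\bigcup_jA_j$, and for every $h<H$:
\begin{enumerate}
\item[(i)] $d(y,F_h)=d(y,F_{h+1})$ for every $y$ in the current set $A_{j(h)}$;
\item[(ii)] $\min\{k,|F_{h+1}|\}\le|F_h|\le k+3\cdot2^h$;
\item[(iii)] $j(h)\ge j(h+1)$, if $h+1<H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim about $F_H$, and parts (i) and (ii), hold when the layer is rebuilt. Until its next rebuild, layer $h$ gains fewer than $2^h$ points. These are added to all layers, and they include every new point of every $A_j$. This preserves the three claims.

For (iii), when layer $h$ is rebuilt, at most $2^h$ ticks have passed since layer $h+1$ was rebuilt. Each $A_j$ with $j<j(h+1)$ then has size above $k+e_{h+1}-2^h\ge k+e_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

\noindent\textbf{Analyzing the Approximation Ratio.}
Consider the state after an update. Let $h,\dots,h'$ be a maximal run of layers with the same index $j$. By (i), $d(y,F_h)=d(y,F_{h'+1})$ for all $y\in A_j$. So~\eqref{eq:proj} gives $\cl(F_h)\le\cl(F_{h'+1})+2\,\cl(A_j)$. By (iii), each index has at most one run, and no index exceeds $j(0)$. As $\cl(F_H)=\cl(A_{-1})=0$, we get
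\[
\cl(F_0)\le2\sum_{j=0}^{j(0)}\cl(A_j).
\]
If $|V|\le k$, then $j(0)=-1$ and the cost is zero. Otherwise $\Opt_k(V)\ge1$. Let $j^\star$ be least with $2^{j^\star}\ge\Opt_k(V)$. Theorem~\ref{thm:budget} gives $|A_{j^\star}|\le k$, so $j(0)\le j^\star$. Hence $\cl(F_0)=O(\alpha2^{j^\star})=O(\alpha)\cdot\Opt_k(V)$.

\medskip\noindent\textbf{Analyzing the Recourse and Update Time.}
Let $h$ be the highest layer rebuilt at a tick. Suppose first that $h+1<H$. Before and after the rebuild, each rebuilt layer is a subset of $F_{h+1}$. By (ii), it has size at least $\min\{k,|F_{h+1}|\}$, while $|F_{h+1}|\le k+6\cdot2^h$. So it changes by $O(2^h)$ points. If $h\ge H-1$, the same holds because all layers have size $O(2^H)$. Layer $h$ is rebuilt once in $2^h$ ticks, so each layer has $O(H)$ amortized changes per tick.

For each point of $F_H$ and each layer, keep the layer in a search tree ordered by distance from that point. A change to a layer costs $\tO(m)$ time. A rebuild computes the new layer in $\tO(m)$ time, and applies only the symmetric difference to the trees. So the amortized time per tick is $\tO(m)$.

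\medskip\noindent\textbf{Keeping the Centers in $V$.}
The set $F_0$ may contain deleted points. We use the dynamic projection procedure of~\cite{BCGLP24}, from their section on proper solutions. For sets $F$ and $V$ that undergo insertions and deletions, it deterministically maintains $S\subseteq V$ with $|S|\le|F|$ and $d(y,S)=d(y,V)$ for all $y\in F$. Each change to $F$ or $V$ causes at most two changes to $S$ and takes $\tO(|F|+|V|)$ time. Take $F=F_0$. Then~\eqref{eq:proj} gives $d(x,S)\le2d(x,F_0)$ for all $x\in V$, so the cost at most doubles under any of our norms. \qed

\section{Dynamic Sparsification}\label{sec:sparse}

We use the successive sampling of Mettu and Plaxton~\cite{MP04}, maintained by periodic rebuilding as in~\cite{BCLP23,BCGLP24}. We include the proof, since we need a statement about tails. The input $V$ is now unweighted.

\begin{lemma}\label{lem:sparse}
We can maintain a map $\phi:V\to V$ whose image $V'$, weighted by the sizes of the preimages, has $\tO(k)$ points. Each update takes $\tO(k)$ time and causes $\tO(1)$ weighted insertions and deletions in $V'$, amortized. With high probability, the function $f(x):=d(x,\phi(x))$ has $N(f)\le20\,\Opt_k(V)$ throughout any polynomially long update sequence, even against an adaptive adversary.
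\end{lemma}
\begin{proof}
We keep sets $V=W_1\supseteq W_2\supseteq\cdots$. To \emph{build stage $i$}, record $n_i:=|W_i|$. If $n_i\le Ck\log n$, for a large constant $C$, this is the last stage, and each of its points forms its own group. Otherwise, sample $Ck\log n$ points of $W_i$ uniformly and independently. Take the $\lceil n_i/2\rceil$ points closest to the sample, and group them by their nearest sampled point. Let $\nu_i$ be their largest distance to the sample. The other points form $W_{i+1}$, and we go on to build stage $i+1$.

The map $\phi$ sends each group to one of its current members, which changes only when it is deleted. An inserted point joins every $W_i$ and forms its own group in the last stage. A deleted point is removed everywhere. After an update, find the first stage $i$, if any, such that more than $n_i/100$ updates have occurred since it was built. We rebuild it and all later stages.

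We always have $n_{i+1}\le0.51n_i$. So there are $O(\log n)$ stages and $O(k\log^2n)$ groups. A rebuild from stage $i$ takes $\tO(k(n_i+1))$ time and changes $O(n_i+1)$ weighted points. We charge this to the updates that triggered it. Apart from rebuilds, an update changes $O(1)$ weighted points. We treat a change of weight as a deletion and an insertion. We perform deletions first, so the total weight stays at most $n$.

Consider the moment when a stage $i$, other than the last, is built. Let $r^\star$ be the least radius such that $k$ centers of $\VV$ cover at least $3n_i/4$ points of $W_i$, and fix such a clustering. Its clusters of size at least $n_i/(4k)$ together hold at least $n_i/2$ points. The sample is drawn after $W_i$ is fixed, so with high probability it meets each of them. Then $\nu_i\le2r^\star$. In this event, \emph{every} set $O$ of at most $k$ centers has at least $n_i/4$ points of $W_i$ at distance at least $\nu_i/2$. Whatever the adversary does, at least $0.24n_i$ of them remain until the stage is rebuilt.

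Let $O$ be optimal for the current input, and suppose that $T_f(4r)>0$. The groups of stage $i$ have diameter at most $2\nu_i$. Let $i$ be the first stage with $2\nu_i>4r$. Then $T_f(4r)\le|W_i|\le1.01n_i$, while $T_O(r)\ge0.24n_i$. So $T_f(4r)\le5\,T_O(r)$ for all $r>0$, and Lemma~\ref{lem:tail} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:core} on $V'$, with $m=\tO(k)$. The recourse is $\tO(1)$ and the update time is $\tO(k+\Pi)$. For every set $S$, the triangle inequality gives $|\cl(S,V)-\cl(S,V')|\le N(f)\le20\,\Opt_k(V)$. Hence $\Opt_k(V')\le21\,\Opt_k(V)$, and the output costs $O(\alpha)\cdot\Opt_k(V)$ on $V$. The output is a subset of $V'\subseteq V$. Only Lemma~\ref{lem:sparse} uses randomness, so the guarantee holds against an adaptive adversary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Build $V'$ once, in $\tO(nk)$ time. If $|V'|\le k$, return it. Otherwise, apply Theorem~\ref{thm:solve} to $V'$ with $\epsilon=1$ and $B=1,2,4,\dots$, until it returns at most $k$ centers. By~\eqref{eq:proj}, some $k$ points of $V'$ cost at most $2\,\Opt_k(V')$, so we stop with $B\le4\,\Opt_k(V')$. As above, the result is an $O(1)$ approximation for $V$. The $O(\Lambda)$ calls take $\tO(k^2+kn)=\tO(nk)$ time.
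\end{proof}

\end{document}
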